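# A short proof of the residual finiteness growth formula for virtually nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deré, Matthys and Vandeputte proved that a finitely generated virtually nilpotent group has residual finiteness growth $\log^\delta$, where the integer $\delta$ is read off from its complex Lie algebra. We give a short proof of both bounds, with the same formula for $\delta$. The proof needs no comparison of commensurable groups, no residual finiteness theory for Lie rings, and no transfer principle from logic. It also describes $\delta$ in terms of finite quotients, which gives its profinite invariance directly.

## 1. Introduction

Let $\Gamma$ be a finitely generated residually finite group with word length $|\cdot|$. For $g\ne1$, let $D(g)$ be the least order of a finite quotient of $\Gamma$ in which $g$ is nontrivial. The *residual finiteness growth* of $\Gamma$ is
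$$\mathrm{RF}_\Gamma(r)=\max\{D(g): g\neq 1,\ |g|\le r\},$$
with the convention $\max\emptyset=1$.

Suppose that $\Gamma$ is virtually nilpotent, and fix a torsion-free nilpotent normal subgroup $G$ of finite index. Let $\mathfrak g$ be the rational Lie algebra of $G$. Conjugation makes $V=\mathfrak g\otimes\mathbb C$ a representation of $\Gamma$. Define
$$\delta=\min\{d\ge0:\ \text{the $\Gamma$-invariant subspaces of $V$ of codimension $\le d$ have intersection }0\}.$$

**Theorem** (Deré–Matthys–Vandeputte [8]). *For every finitely generated virtually nilpotent group $\Gamma$ there is $C>0$ such that*
$$C^{-1}(\log r)^\delta\le \mathrm{RF}_\Gamma(r)\le C(\log r)^\delta\qquad(r\ge2).$$

The invariant subspaces are exactly the $\Gamma/G$-invariant ideals (see §2), so $\delta$ is the exponent of [8]. If $\Gamma$ is finite, then $\delta=0$ and the theorem is trivial. We assume from now on that $\Gamma$ is infinite, so that $\delta\ge1$.

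### Previous work

Bou-Rabee [2] introduced $\mathrm{RF}_\Gamma$ and proved a polylogarithmic upper bound for nilpotent groups. Bou-Rabee and McReynolds [3] showed that such a bound characterises the virtually nilpotent groups among finitely generated linear groups. Deré and Matthys settled the virtually abelian case [5] and some two-step nilpotent cases [6], and proved the upper bound of the theorem [7]. The lower bound and the profinite invariance of $\delta$ are due to [8].

To our knowledge, [7] and [8] together give the only existing proof. The later paper [9] reworks the comparison between normal subgroups and ideals in order to study conjugacy separability. Like [8], it does so by inductions along a central series.

### What is new

The contribution is the proof. There are two main simplifications.

1. **From groups to modules.** The proof in [8] establishes invariance under passage to suitable finite-index subgroups and replaces $G$ by a group that is also a Lie ring. It then approximates every finite-index ideal by a normal subgroup, and conversely. None of this is needed here. The upper bound can avoid small primes, and the lower bound handles them through the order of one element. At large primes, the single identity of Lemma 1 turns a finite quotient into a module.

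2. **From finite modules to complex ones.** The proof in [8] uses the Ax–Kochen principle to pass from $\mathbb Z/p^k$ to characteristic $p$, and the Lefschetz principle to compare characteristic $p$ with $\mathbb C$. We observe instead that an ultraproduct of abelian groups of order $p^d$, with $p\to\infty$, is already a $d$-dimensional vector space over a field of characteristic zero. The scalars come from Lemma 4, whose short proof is included.

The description of $\delta$ in §5 also replaces the $p$-adic Lie theory used in [8] for profinite invariance.

Several ideas are borrowed. Reduction modulo a small prime of a number field comes from [2, 5, 7]. The test elements for the lower bound follow [8], and the use of least common multiples goes back to [2]. Lemma 1 is a form of the inverse Baker–Campbell–Hausdorff formula, which underlies the Lazard correspondence [11]; compare the treatment of almost all primes in [10]. Lemma 4 is the easiest case of Cohen's theorem on coefficient fields [4], and lifting the residue field of an ultraproduct is also an early step in the work of Ax and Kochen [1].

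### Classical inputs

Besides textbook algebra and the existence of non-principal ultrafilters, we use the Mal'cev correspondence, stated in §2, and two estimates.

* **Chebyshev's bound:** $\log\operatorname{lcm}(1,\dots,n)=O(n)$.
* **Landau's prime ideal theorem** [12]: in a number field, $\sum_{\mathrm N\mathfrak p\le x}\log \mathrm N\mathfrak p\sim x$, where $\mathfrak p$ runs over the nonzero prime ideals of the ring of integers.

## 2. Coordinates

The Mal'cev correspondence gives the following for every finitely generated torsion-free nilpotent group $G$; see [13, Chapters 5–6] and [11, Chapters 9–10].

* **(M1)** $G$ embeds in the upper unitriangular $\ell\times\ell$ integer matrices for some $\ell$. The $\mathbb Q$-span $\mathfrak g$ of $\log G$ is a nilpotent Lie algebra, and every element of $\mathfrak g$ has a positive integer multiple in $\log G$.

We identify $G$ with $\log G\subset\mathfrak g$. The group law becomes the Baker–Campbell–Hausdorff product
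$$x*y=x+y+\tfrac12[x,y]+\cdots,$$
a finite rational combination of iterated brackets. The identity element is $0$, and $x^n=nx$.

* **(M2)** A homomorphism between two such groups extends uniquely to a homomorphism of their Lie algebras. Conjugation by $g\in G$ extends to $\exp(\operatorname{ad}g)$.

Thus $\Gamma$ acts linearly on $\mathfrak g$ and on $V$, and we write this action as $\gamma\cdot x$. The nilpotent operator $\operatorname{ad}g$ is a polynomial in $\exp(\operatorname{ad}g)$, and $G$ spans $V$. Hence the $G$-invariant subspaces of $V$ are exactly its ideals.

Let $L$ be the additive subgroup of $\mathfrak g$ generated by $G$. The logarithms in (M1) have bounded denominators, so $L$ is finitely generated. Choose a basis of $L$, so that
$$G\subset L=\mathbb Z^h\subset V=\mathbb C^h.$$
Since $\Gamma$ preserves $L$, it acts by integer matrices.

There is a constant $c$ such that, for $r\geq2$,
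$$\text{the coordinates of any $g\in G$ with $|g|\le r$ have absolute value at most }r^c.\tag{1}$$
Indeed, $G$ has finite index, so $g$ is a product of $O(r)$ elements of a fixed finite generating set of $G$. As matrices these have the form $1+X_i$, with $X_i$ strictly upper triangular. In the expansion of $\prod(1+X_i)$, every product of $\ell$ or more of the $X_i$ vanishes. The entries are therefore $O(r^{\ell})$. The logarithm is a polynomial in these entries, which gives (1).

Both bounds use the following observation.

> $(\dagger)$ Let $f$ be a map from a group $A$ to a finite set, such that $f(xy)$ depends only on $f(x)$ and $f(y)$. Then $\{x:f(x)=f(1)\}$ is a normal subgroup of index $|f(A)|$.

This holds because the rule $f(x)f(y):=f(xy)$ makes $f(A)$ a group and $f$ a homomorphism.

**Lemma 1.** *There are an integer $m\ge1$ and a group word $w$ such that*
$$m(x+y)=w(x,y)\qquad\text{for all }x,y\in G.$$
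*Moreover, $kL\subset G$ for some integer $k\geq 1$.*

*Proof.* Let $A$ be the free nilpotent group on $u_1,u_2$ of the same class as $G$. It is torsion-free, so by (M1) some positive multiple $m(u_1+u_2)$ lies in $A$. Write this element as a word $w(u_1,u_2)$. Applying (M2) to the homomorphism $u_1\mapsto x$, $u_2\mapsto y$ gives the identity.

By induction on $s$, it follows that $m^{s-1}(x_1+\dots+x_s)\in G$ whenever $x_1,\dots,x_s\in G$. Choose $g_1,\dots,g_s\in G$ generating $L$ additively. Every element $\sum a_ig_i$ of $L$ is a sum of $s$ elements of $G$, so $k=m^{s-1}$ works. ∎

Finally, for a prime $p$ and an integer $d\ge0$, put
$$G(p,d)=\bigcap\{N:\ N\lhd\Gamma,\ N\le G,\ [G:N]\text{ divides }p^d\}.$$
We will show that $G(p,\delta)\subset pL$ for many primes, whereas $G(p,\delta-1)$ contains one fixed nontrivial element for all large primes.

## 3. The upper bound

**Lemma 2.** *Let $B$ be a finitely generated subring of $\mathbb C$. There is $C>0$ such that, for every integer $a\neq0$, there are a prime $p\nmid a$ with $p\le C\log(2|a|)$ and a unital ring homomorphism $B\to\mathbb F_p$.*

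*Proof.* Let $E$ be the quotient of $B\otimes\mathbb Q$ by a maximal ideal. By the Nullstellensatz, $E$ is a number field. The image of $B$ lies in $\mathcal O_E[1/b]$ for some integer $b\geq1$.

At most $[E:\mathbb Q]$ prime ideals lie over each rational prime. In Landau's theorem, the ideals whose norm is not prime therefore contribute $O(\sqrt x\log x)$. So, for large $x$, the product of the primes $p\le x$ that are norms of prime ideals is at least $\exp\bigl(x/(2[E:\mathbb Q])\bigr)$.

Take $x=C\log(2|a|)$ with $C$ sufficiently large, independently of $a$. The product then exceeds $|a|b$, so one of these primes $p=\mathrm N\mathfrak p$ does not divide $ab$. Use the map $B\to\mathcal O_E[1/b]\to\mathcal O_E/\mathfrak p=\mathbb F_p$. ∎

**Proposition 3.** *There is $C>0$ such that, for every integer $a\ne0$, some prime $p\nmid a$ with $p\le C\log(2|a|)$ satisfies $G(p,\delta)\subset pL$.*

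*Proof.* Since $V$ has finite dimension, there are finitely many invariant subspaces $I_j$ of codimension at most $\delta$ with $\bigcap I_j=0$. Let $P_j$ be the orthogonal projection of $\mathbb C^h$ with kernel $I_j$. Then $T=\sum P_j$ is positive definite, hence invertible.

Each $I_j$ is an invariant ideal, and $x\equiv P_jx \pmod{I_j}$. Therefore
$$P_j(x*y)=P_j(P_jx*P_jy),\qquad P_j(\gamma\cdot x)=P_j(\gamma\cdot P_jx).\tag{2}$$

Let $B$ be the ring generated by the entries of $T^{-1}$ and of the $P_j$, together with the coefficients of the polynomial map $*$. Choose $p$ and $B\to\mathbb F_p$ by Lemma 2, and denote reduction by a bar. Define
$$f_j:G\to\mathbb F_p^h,\qquad f_j(x)=\overline{P_jx}.$$

By the first identity in (2) and $(\dagger)$, the set $N_j=f_j^{-1}(0)$ is a subgroup of $G$ of index $|f_j(G)|$. By the second identity, it is normal in $\Gamma$. Its index in $G$ is at most $p^\delta$, because reduction cannot increase the rank of $P_j$. This index is a power of $p$, because $x^p=px\in N_j$ for all $x\in G$. Hence $G(p,\delta)\subset\bigcap N_j$.

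If $x\in\bigcap N_j$, then $x=T^{-1}\sum P_jx$ reduces to $0$. That is, $x\in pL$. ∎

**Proof of the upper bound.** Let $g\in\Gamma$ be nontrivial, with $|g|\le r$. If $g\notin G$, it survives in $\Gamma/G$. Otherwise, apply Proposition 3 to a nonzero coordinate $a$ of $g$. By (1), this gives a prime $p=O(\log r)$ with $g\notin G(p,\delta)$. Hence
$$D(g)\le[\Gamma:G]\,p^\delta=O\bigl((\log r)^\delta\bigr).\qquad∎$$

## 4. The lower bound

**Lemma 4.** *Let $R$ be a commutative ring with a nilpotent ideal $\mathfrak m$ such that $\kappa=R/\mathfrak m$ is a field of characteristic zero. Then some subfield $K\subset R$ maps isomorphically onto $\kappa$.*

*Proof.* Every element outside $\mathfrak m$ is a unit, so $\mathbb Q\subset R$. By Zorn's lemma, $R$ has a maximal subfield $K$. It injects into $\kappa$, and we show that it maps onto $\kappa$.

Let $a\in R$ have residue $\bar a$. If $\bar a$ were transcendental over $K$, every nonzero element of $K[a]$ would be a unit of $R$, and $K(a)$ would be a larger subfield. So $\bar a$ has a minimal polynomial $f$ over $K$. Then $f(a)\in\mathfrak m$, and $f'(a)$ is a unit because the characteristic is zero.

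Newton's step $a\mapsto a-f(a)/f'(a)$ preserves $\bar a$ and replaces $f(a)$ by a multiple of $f(a)^2$. After finitely many steps, $f(a)=0$. Then $K[a]$ is a field, so $a\in K$. ∎

**Proposition 5.** *Some nontrivial $v\in G$ lies in $G(p,\delta-1)$ for all but finitely many primes $p$.*

*Proof.* By Lemma 1, the $\Gamma$-invariant lattice $M=kL$ is contained in $G$.

*Step 1: the element $v$.* Let $J$ be the intersection of all invariant subspaces of $V$ of codimension less than $\delta$. By the definition of $\delta$, we have $J\ne0$.

The field automorphisms of $\mathbb C$ act coordinatewise on $V$ and commute with the integer matrices of $\Gamma$. They therefore preserve $J$, and so fix its unique basis in reduced echelon form. The fixed field of $\operatorname{Aut}(\mathbb C)$ is $\mathbb Q$, so this basis is rational. We can thus choose $0\ne v\in J\cap M$.

Suppose, for a contradiction, that $v\notin G(p,\delta-1)$ for all $p$ in an infinite set $S$ of primes. We may assume that no prime in $S$ divides the integer $m$ of Lemma 1.

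*Step 2: finite modules.* For $p\in S$, choose $N\lhd\Gamma$ with $N\le G$, $v\notin N$ and $[G:N]$ dividing $p^{\delta-1}$. Let $\varphi:G\to G/N$ be the quotient map. For $x,y\in M$, Lemma 1 gives
$$\varphi(x+y)^m=w(\varphi(x),\varphi(y)).$$
Taking $m$-th powers is a bijection of the finite $p$-group $G/N$. So $\varphi(x+y)$ depends only on $\varphi(x)$ and $\varphi(y)$.

By $(\dagger)$ applied to $(M,+)$, the set $M\cap N$ is an additive subgroup of $M$ of index at most $p^{\delta-1}$. It is $\Gamma$-invariant and contains $p^\delta M$. Thus
$$Q_p=M/(M\cap N)$$
is a $\mathbb Z/p^\delta$-module with a linear action of $\Gamma$, and $v$ has nonzero image in it. After passing to an infinite subset of $S$, we may assume that $|Q_p|=p^d$ for a fixed $d<\delta$.

*Step 3: the limit.* Fix a non-principal ultrafilter $\mathcal U$ on $S$. Write $\prod_{\mathcal U}$ for the product over $S$ in which two sequences are identified if they agree on a member of $\mathcal U$. Put
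$$R=\prod\nolimits_{\mathcal U}\mathbb Z/p^\delta,\qquad \kappa=\prod\nolimits_{\mathcal U}\mathbb F_p,\qquad Q=\prod\nolimits_{\mathcal U}Q_p.$$
Then $\kappa$ is a field of characteristic zero, and the kernel $\mathfrak m$ of the surjection $R\to\kappa$ satisfies $\mathfrak m^\delta=0$. Let $K\subset R$ be the field given by Lemma 4.

Each $Q_p$ has a series of additive subgroups with $d$ factors isomorphic to $\mathbb F_p$. Hence $Q$ has a series of $R$-submodules with $d$ factors isomorphic to $\kappa$. Each factor has dimension one over $K$, so $\dim_KQ=d$.

The group $\Gamma$ acts $R$-linearly, hence $K$-linearly, on $Q$. The diagonal map $M\to Q$ is additive and equivariant, and it does not kill $v$.

The field $K$ has characteristic zero and cardinality at most $2^{\aleph_0}$, so it embeds in $\mathbb C$. Extending scalars gives an equivariant $\mathbb C$-linear map
$$V=M\otimes_{\mathbb Z}\mathbb C\longrightarrow Q\otimes_K\mathbb C\cong\mathbb C^d$$
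that does not kill $v$. Its kernel is an invariant subspace of codimension less than $\delta$. This contradicts $v\in J$. ∎

**Proof of the lower bound.** Take $v$ as in Proposition 5, and let $n\geq2$ exceed all the exceptional primes. Put $e=\operatorname{lcm}(1,\dots,n)^{2\delta}$. The element $v^e$ is nontrivial because $G$ is torsion-free. We claim that
$$D(v^e)\ge n^\delta.\tag{3}$$

Let $\varphi:\Gamma\to F$ be a finite quotient in which $v^e$ survives. The order of $\varphi(v)$ does not divide $e$, so some prime $p$ divides this order to a higher power than it divides $e$.

* **Case $p\le n$.** Let $q$ be the largest power of $p$ with $q\le n$. Then $q^2\ge pq>n$, and $q^{2\delta}$ divides the order of $\varphi(v)$. Hence $|F|>n^\delta$.

* **Case $p>n$.** The finite nilpotent group $\varphi(G)$ is the direct product of its Sylow $p$-subgroup $P$ and a characteristic subgroup $P'$ of order prime to $p$. The subgroup $G\cap\varphi^{-1}(P')$ is normal in $\Gamma$, has index $|P|$ in $G$, and does not contain $v$. Since $v\in G(p,\delta-1)$, we get $|F|\ge|P|\ge p^\delta>n^\delta$.

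This proves (3). By Chebyshev's bound, $|v^e|\le e|v|\le\exp(c_1n)$ for a constant $c_1>0$. For large $r$, take $n=\lfloor(\log r)/c_1\rfloor$. Then
$$\mathrm{RF}_\Gamma(r)\ge\lfloor(\log r)/c_1\rfloor^\delta.$$
Enlarging $C$ covers the remaining bounded range of $r$, and the theorem is proved. ∎

## 5. Profinite invariance

The two propositions also describe $\delta$ without reference to a Lie algebra. Let $G^p$ be the subgroup generated by the $p$-th powers in $G$. It is normal in $\Gamma$ and has finite index.

**Corollary 6.** *The exponent $\delta$ is the least $d\geq0$ such that $G(p,d)\subset G^p$ for infinitely many primes $p$.*

*Proof.* Let $k$ be as in Lemma 1, and suppose $p\nmid k$. If $g=px\in G$ with $x\in L$, then $g^k=(kx)^p\in G^p$. Since also $g^p\in G^p$, we get $g\in G^p$. Thus $G\cap pL\subset G^p$. The integer $a$ in Proposition 3 is arbitrary, so $G(p,\delta)\subset G^p$ for infinitely many $p$.

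Now let $d<\delta$. For all large $p$, the element $v$ of Proposition 5 lies in $G(p,\delta-1)\subset G(p,d)$. View $G$ as a group of unitriangular matrices. For $p\ge\ell$ we have $(1+X)^p\equiv1+X^p=1\pmod p$, so every element of $G^p$ reduces to the identity matrix. For large $p$, the element $v$ does not. Hence $G(p,d)\not\subset G^p$ for all large $p$. ∎

**Corollary 7** ([8]). *Finitely generated virtually nilpotent groups $\Gamma_1,\Gamma_2$ with isomorphic profinite completions have the same exponent $\delta$, and hence the same residual finiteness growth.*

*Proof.* Identify both completions with one profinite group $\Pi$. If $\Pi$ is finite, both exponents are $0$, so assume it is infinite. Taking closures matches the finite-index normal subgroups of $\Gamma_i$ with the open normal subgroups of $\Pi$, preserving inclusions and quotients.

Choose an open normal subgroup $U$ small enough that both groups $G_i=\Gamma_i\cap U$ are torsion-free and nilpotent. We may compute the exponents using these subgroups, since by the theorem $\delta$ does not depend on the choice of $G$.

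The subgroups $G_1(p,d)$ and $G_2(p,d)$ correspond, being finite intersections of corresponding subgroups. So do $G_1^p$ and $G_2^p$, because $G_i^p$ is the smallest finite-index normal subgroup $N$ of $\Gamma_i$ such that $N\le G_i$ and $G_i/N$ has exponent dividing $p$. Corollary 6 therefore gives the same $\delta$ for both groups. ∎

## References

1. J. Ax and S. Kochen, *Diophantine problems over local fields I*, Amer. J. Math. 87 (1965), 605–630.
2. K. Bou-Rabee, *Quantifying residual finiteness*, J. Algebra 323 (2010), 729–737.
3. K. Bou-Rabee and D. B. McReynolds, *Asymptotic growth and least common multiples in groups*, Bull. Lond. Math. Soc. 43 (2011), 1059–1068.
4. I. S. Cohen, *On the structure and ideal theory of complete local rings*, Trans. Amer. Math. Soc. 59 (1946), 54–106.
5. J. Deré and J. Matthys, *Residual finiteness growth in virtually abelian groups*, arXiv:2309.12831.
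6. J. Deré and J. Matthys, *Residual finiteness growth in two-step nilpotent groups*, arXiv:2505.21090.
7. J. Deré and J. Matthys, *Residual finiteness growth in minimax groups*, arXiv:2510.21387.
8. J. Deré, J. Matthys and L. Vandeputte, *Residual finiteness growth in virtually nilpotent groups*, arXiv:2512.16585.
9. J. Deré and L. Vandeputte, *Uniform upper bounds for conjugacy separability growth in nilpotent groups*, arXiv:2610.03074.
10. F. J. Grunewald, D. Segal and G. C. Smith, *Subgroups of finite index in nilpotent groups*, Invent. Math. 93 (1988), 185–223.
11. E. I. Khukhro, *$p$-Automorphisms of Finite $p$-Groups*, London Math. Soc. Lecture Note Series 246, Cambridge University Press, 1998.
12. E. Landau, *Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes*, Math. Ann. 56 (1903), 645–670.
13. D. Segal, *Polycyclic Groups*, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.
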